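# A zero–full law for directional rigidity of measure preserving actions of $\mathbb Z^d$ and $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a measure preserving action of $\mathbb Z^d$ or $\mathbb R^d$ on a finite or $\sigma$-finite measure space, and let $\mathcal Ri(T)\subset P(\mathbb R^d)$ be the set of its rigid directions. We prove the following alternative. Either every direction is rigid, or $\mathcal Ri(T)$ is null for Lebesgue measure, for the volume on each nondegenerate submanifold, and for each self-affine measure not carried by a hyperplane. In particular, neither a proper arc of the projective line nor the complement of a point is a rigidity set. This answers the rigidity version of two questions of A. Danilenko. A semialgebraic set is a rigidity set if and only if it is a finite union of projective subspaces, and then it is realized by a rank-one action. A proper rigidity set can nevertheless have full Hausdorff dimension.

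## 0. Introduction

Directional dynamics goes back to Milnor [Mi], who attached an entropy to each line in $\mathbb R^d$ for a given $\mathbb Z^d$-action. Once a property is defined along lines, the basic problem is to determine which sets of lines can have it. Johnson and Şahin [JoSa] posed this problem for recurrence. For ergodicity and weak mixing along directions, see [RRS], [RoSa] and [LLY].

Danilenko [Da] introduced the set $\mathcal Ri(T)$ of *rigid* directions and proved that it is a $G_\delta$. He realized all countable $G_\delta$-sets, and the whole space $P(\mathbb R^d)$, as rigidity sets of rank-one actions. He then asked which $G_\delta$-sets occur as sets of recurrent or rigid directions, singling out the complement of a point and a proper arc of $P(\mathbb R^2)$ [Da, Section 7]. To our knowledge, no restriction on $\mathcal Ri(T)$ other than being a $G_\delta$ has been found for $\mathbb Z^d$-actions.

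We show that there are strong restrictions. Let $T$ be an arbitrary measure preserving action of $\mathbb Z^d$ or $\mathbb R^d$.

- If *one* direction is not rigid, then *almost every* direction is not rigid (Theorem 2.3). Thus neither of the two sets above is a rigidity set.
- "Almost every" may be taken with respect to any *uniformly nonplanar* measure (Theorem 4.2, our main result). For example, a $\mathbb Z^2$-action that is rigid along all lines with slopes in the middle-third Cantor set is rigid along every line.
- If $\mathcal Ri(T)$ meets a connected analytic submanifold $M\subset P(\mathbb R^d)$ in a set of positive volume in $M$, then it contains the projective span of $M$ (Corollary 4.3).
- The semialgebraic rigidity sets are exactly the finite unions of projective subspaces (Theorem 5.1).
- In terms of Hausdorff measures the law cannot be improved (Theorem 5.2).

The alternative also holds for actions of simply connected nilpotent Lie groups (Corollary 4.4).

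The proof is a study of the set of almost periods of $T$. One non-rigid line forces this set to have volume $O(R^{d-1})$ in the ball of radius $R$. This bound is critical: it still allows each dyadic scale to serve a fixed proportion of all directions. Using Ruzsa's covering argument [Ru], we show that only a few scales can come close to doing so. This settles the case of Lebesgue measure.

For a singular measure one must also show that a scale serving many directions carries a large volume of almost periods. We derive this from an entropy inequality (Proposition 3.2). In the special case of a lattice, that inequality gives another proof of the Kleinbock–Margulis theorem that nondegenerate manifolds are extremal [KlMa]; see Remark 3.3. The use of the central limit theorem across scales is borrowed from Hochman [Ho]. The alternation between adding independent copies and conditioning on their differences is modelled on [GGMT], with a sampling estimate in the spirit of [CrSi].

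The paper is organized as follows. Section 1 contains the definitions. In Section 2 we count scales and treat Lebesgue measure. Section 3 is devoted to the entropy inequality and Section 4 to the main theorem. Rank-one examples are constructed in Section 5, and Section 6 lists what remains open.

## 1. Rigid directions, length functions and uniformly nonplanar measures

Throughout, $d\ge2$. We equip $\mathbb R^d$ with the maximum norm $|\cdot|$ and put $Q_R:=\{g:|g|<R\}$. For $A\subset\mathbb R^d$ and $k\in\mathbb N$, the symbol $kA$ denotes the $k$-fold sumset $A+\dots+A$. The letters $c,C$ stand for positive constants that may change from line to line.

**Definition 1.1** [Da]. An $\mathbb R^d$-action $T$ is *rigid along* $\theta\in P(\mathbb R^d)$ if $T_{g_i}\to\mathrm{Id}$ weakly for some $g_i\in\theta$ with $g_i\to\infty$. For a $\mathbb Z^d$-action, the condition $g_i\in\theta$ is replaced by $g_i\in\mathbb Z^d$ and $\operatorname{dist}(g_i,\theta)\to0$. The set of such $\theta$ is denoted by $\mathcal Ri(T)$.

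A $\mathbb Z^d$-action and the $\mathbb R^d$-action induced from it have the same rigid directions [Da, Theorem 2.1]. Hence in Sections 2–4 it suffices to consider $\mathbb R^d$.

By a *length function* we mean a continuous, even, subadditive function $\rho:\mathbb R^d\to[0,\infty)$ with $\rho(0)=0$. We write
$$B_\beta:=\{g:\rho(g)<\beta\}.$$
A linear subspace $V$ is called *rigid* if $B_\beta\cap V$ is unbounded for every $\beta>0$. We call $\rho$ *spectral* if
$$\rho(g)^2=\int|1-\chi(g)|^2\,d\sigma(\chi)\tag{1-1}$$
for a probability measure $\sigma$ on the group of characters of $\mathbb R^d$.

Let $\sigma$ represent the maximal spectral type of an $\mathbb R^d$-action $T$ on a standard $\sigma$-finite measure space. By the spectral theorem, $T_{g_i}\to\mathrm{Id}$ if and only if $\rho(g_i)\to0$. So the rigid lines of $T$ and of $\rho$ coincide.

The following class of measures is inspired by the friendly measures of [KLW].

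**Definition 1.2.** A probability measure on $\mathbb R^n$ is *uniformly nonplanar* if it is the law of a random vector $x$ on a probability space $(\Omega,\mathbb P)$ with the following structure. There are refining finite partitions $\mathcal P_0=\{\Omega\},\mathcal P_1,\dots$ into sets of positive measure, a Euclidean norm $|\cdot|_I$ on $\mathbb R^n$ for each atom $I$ of each level, and a constant $\Theta\ge2$ such that:

- (U1) $|x(\omega)-x(\omega')|_I\le1$ for all $\omega,\omega'\in I$;
- (U2) $2|\cdot|_I\le|\cdot|_{I'}\le\Theta|\cdot|_I$ whenever $I\in\mathcal P_t$, $I'\in\mathcal P_{t+1}$ and $I'\subset I$;
- (U3) for each linear form $\xi$ of norm 1 with respect to $|\cdot|_I$, the standard deviation of $\xi(x)$ under $\mathbb P(\cdot\mid I)$ is at least $1/\Theta$.

For $n=d-1$ we use the same term for the image of such a measure in $P(\mathbb R^d)$ under the chart $x\mapsto\mathbb R(1,x)$, in any linear coordinates.

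**Example 1.3.** (i) Let $f$ be a $C^\infty$ map from an open subset of $\mathbb R^k$ to $\mathbb R^n$. Suppose $f$ is *nondegenerate* at a point, i.e. its partial derivatives of orders $1,\dots,l$ at that point span $\mathbb R^n$ for some $l$. Then the image under $f$ of normalized Lebesgue measure on a small cube $\Omega$ around that point is uniformly nonplanar.

Indeed, for a cube $I\subset\Omega$ of side $s$, let $N_I(\xi)$ be the standard deviation of $\xi\circ f$ on $I$. Uniformly in $I$, $\xi$ and $a\in I$,
$$N_I(\xi)\asymp\operatorname{osc}_I(\xi\circ f)\asymp\max_{1\le|\alpha|\le l}s^{|\alpha|}|\xi(\partial^\alpha f(a))|.$$
For the Taylor polynomial of degree $l$ this is the equivalence of norms on polynomials modulo constants. The remainder is $O(s^{l+1}\|\xi\|)$, which is negligible because the right-hand side is at least $cs^l\|\xi\|$. Now divide each cube repeatedly into $b^k$ equal subcubes. At each step, $cb^{-l}N_I\le N_{I'}\le Cb^{-1}N_I$. It remains to take $b$ large and to let $|\cdot|_I$ be dual to $CN_I$.

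(ii) Consider finitely many invertible affine contractions of $\mathbb R^n$ with positive weights. If the associated self-affine measure is not carried by a hyperplane, then it is uniformly nonplanar. No separation condition is needed. After passing to an iterate, we may assume that the linear parts $A_i$ have Euclidean norm at most $1/2$. Let $\Omega$ be the symbolic space. To the cylinder $[i_1\dots i_t]$ attach the norm $\|(A_{i_1}\cdots A_{i_t})^{-1}y\|_2$ divided by the diameter of the attractor. Then (U1)–(U3) are immediate.

**Lemma 1.4.** *Let $x$ be as in Definition 1.2. There are $C,\alpha>0$ such that*
$$\mathbb P\{\operatorname{dist}((1,x),W)\le\delta\}\le C\delta^\alpha$$
*for every linear hyperplane $W\subset\mathbb R^{n+1}$ and every $\delta>0$.*

*Proof.* The event has the form $|\xi_0+\xi(x)|\le\delta$, where $(\xi_0,\xi)$ is a linear form of norm 1. Since $x$ is bounded, for small $\delta$ either the event is empty or $\|\xi\|\ge c$. In the latter case, (U2) shows that the norm $\|\xi\|_I$ of $\xi$ with respect to $I\in\mathcal P_t$ is at least $c\Theta^{-t}$.

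By (U1) and (U3), we have $|\xi_0+\xi(x)|\ge\|\xi\|_I/(2\Theta)$ on a part of $I$ of relative measure at least $c'=c'(\Theta)>0$. Fix $l$ with $2^l\ge4\Theta$. The atoms of $\mathcal P_{t+l}$ that meet this part are disjoint from the event, provided $c\Theta^{-t-1}>4\delta$. Applying this at the levels $t=0,l,2l,\dots$, we gain the factor $1-c'$ at least $c\log(1/\delta)-C$ times. $\square$

## 2. Rich scales and the law for Lebesgue measure

In this section $n$ is any integer with $1\le n<d$.

**Definition 2.1.** Let $B$ be an open symmetric neighborhood of $0$ in $\mathbb R^d$. A number $R\ge1$ is *$\delta$-rich* for $B$ if $\operatorname{vol}(B\cap Q_R)\ge\delta R^n$ and $B\cap Q_R$ is not contained in the $\delta R$-neighborhood of any $n$-dimensional linear subspace.

**Lemma 2.2.** *Let $\ell\in\mathbb N$ and suppose that $\operatorname{vol}(5^\ell B\cap Q_R)\le C_0R^n$ for all $R\ge1$. Then*
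$$\#\{j\ge0: 2^j\text{ is $\delta$-rich for }B\}\le C\delta^{-1/\ell}\log(2/\delta),\qquad 0<\delta\le1,$$
*where $C$ depends only on $d,\ell,C_0$.*

*Proof.* We may assume that $\delta$ is small in terms of $d,\ell,C_0$. Put
$$\eta:=(\delta/2)^{n+1},\qquad M:=\lceil\delta^{-2d^2-4}\rceil,\qquad K:=5^n(C_0/\delta)^{1/\ell}.$$
Let $R_0,\dots,R_N$ be $\delta$-rich numbers with $R_i\ge M^2R_{i-1}$. It suffices to show that $N\le6K+2$. Since $6K+2<M$, we may truncate the sequence and assume that $N\le M$. Let $A:=B\cap Q_{R_N}$. We estimate the volume of $M^3A$ from both sides.

(A) *The lower bound.* Fix $i\ge1$. Choose $v_0,\dots,v_n\in B\cap Q_{R_i}$, each at distance at least $\delta R_i$ from the span of the preceding ones. If $w=\sum a_kv_k$, then $|a_n|\delta R_i\le|w|$ and hence $|w-a_nv_n|\le2|w|/\delta$. Iterating, we get $|w|\ge\eta R_i\max_k|a_k|$. Therefore
$$P_i:=\Big\{\sum_{k=0}^na_kv_k: a_k\in\{0,\dots,M-1\}\Big\}$$
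is an $\eta R_i$-separated set of $M^{n+1}$ points, of diameter at most $dMR_i$.

Some cube of side $\eta R_i/4$ contains a part of $B\cap Q_{R_i}$ of volume at least $(\eta/9)^d\delta R_i^n$. Let $S_i$ be a maximal $\lambda$-separated subset of this part, where $\lambda:=3dMR_{i-1}$. For $z\in B$, the set $B\cap(z+Q_\lambda)$ lies in $z+(2B\cap Q_\lambda)$, so its volume is at most $C_0\lambda^n$. Hence
$$\#S_i\ge c\,\eta^d\delta M^{-n}(R_i/R_{i-1})^n.$$

Put $\Sigma_0:=B\cap Q_{R_0}$ and $\Sigma_i:=\Sigma_{i-1}+S_i+P_i$. Suppose that $\operatorname{diam}\Sigma_{i-1}\le2dMR_{i-1}$, which is true for $i=1$. Then the translates of $\Sigma_{i-1}$ by $S_i$ are disjoint, and their union has diameter at most $\eta R_i/2$. The translates of this union by $P_i$ are therefore disjoint as well, and $\operatorname{diam}\Sigma_i\le2dMR_i$. By the choice of $M$,
$$\frac{\operatorname{vol}\Sigma_i}{\operatorname{vol}\Sigma_{i-1}}=\#S_i\,\#P_i\ge M^{1/2}\Big(\frac{R_i}{R_{i-1}}\Big)^n.$$
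Each element of $\Sigma_N$ is a sum of at most $1+N(1+dM)\le M^3$ elements of $A$. Thus
$$\operatorname{vol}(M^3A)\ge\delta M^{N/2}R_N^n.\tag{2-1}$$

(B) *The upper bound.* We have $\operatorname{vol}(5^\ell A)\le C_0(5^\ell R_N)^n\le K^\ell\operatorname{vol}A$. Hence one of the sets $A'=5^iA$, $0\le i<\ell$, satisfies $\operatorname{vol}(5A')\le K\operatorname{vol}A'$.

Take a maximal $Z\subset4A'$ for which the sets $z+A'$, $z\in Z$, are disjoint. Then $\#Z\le K$ and $4A'\subset Z+2A'$. By induction, $2tA'\subset(t-1)Z+2A'$ for all $t\ge2$. Since $\#((t-1)Z)\le t^K$, we obtain
$$\operatorname{vol}(M^3A)\le M^{3K}C_0(5^\ell R_N)^n.$$
Together with (2-1), this gives $M^{N/2}\le M^{3K+1}$. $\square$

We use the lemma in the following form. Suppose that $p_j\in[0,1]$, that $2^j$ is $cp_j^a$-rich whenever $p_j>0$, and that $\ell\ge2a$. Then $\#\{j:p_j\ge2^{-k}\}\le Ck2^{k/2}$ for $k\ge1$, and therefore
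$$\sum_jp_j<\infty.\tag{2-2}$$

**Theorem 2.3.** *For a length function $\rho$ the following are equivalent.*

(i) *Some subspace of codimension $n$ is not rigid.*

(ii) *There are $\beta_0\in(0,1]$ and $C_0$ such that*
$$\operatorname{vol}(B_{\beta_0}\cap Q_R)\le C_0R^n\quad\text{for all }R\ge1.\tag{2-3}$$

(iii) *Almost every subspace of codimension $n$, with respect to the rotation invariant probability measure, is not rigid.*

*Proof.* (i)$\Rightarrow$(ii). Suppose $B_{2\beta_0}\cap V$ is bounded. Then the cosets of $V$ meet $B_{\beta_0}$ in sets of uniformly bounded diameter. Apply Fubini's theorem.

(ii)$\Rightarrow$(iii). Let $\beta:=\beta_0/25$, and choose $r_0\le1$ with $Q_{r_0}\subset B_{\beta/2}$. For $R\ge8$, let $p(R)$ be the measure of the set of subspaces $V$ that contain some $g\in B_{\beta/2}$ with $R/4\le|g|\le R/2$. For such a $V$,
$$g+(V\cap Q_{r_0})\subset V\cap B_\beta\cap(Q_R\setminus Q_{R/8}).$$
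The average over all $V$ of the $(d-n)$-dimensional volume on $V$ is the measure $c\|g\|_2^{-n}dg$. Hence $\operatorname{vol}(B_\beta\cap Q_R)\ge cp(R)R^n$.

Suppose that $B_\beta\cap Q_R$ lies within $\delta R$ of an $n$-dimensional subspace $W$. Then each of the subspaces counted by $p(R)$ passes within $C\delta$ of the unit sphere of $W$. This sphere is covered by $C\delta^{1-n}$ balls of radius $\delta$. The measure of the set of $V$ passing within $C\delta$ of a given unit vector is $O(\delta^n)$. So $p(R)\le C\delta$.

Thus $R$ is $cp(R)$-rich for $B_\beta$ whenever $p(R)>0$. By (2-2) with $a=1$ and $\ell=2$, the series $\sum p(2^j)$ converges. By the Borel–Cantelli lemma, $B_{\beta/2}\cap V$ is bounded for almost every $V$.

(iii)$\Rightarrow$(i) is trivial. $\square$

**Remark 2.4.** A continuous homomorphism $\phi$ from $\mathbb R^d$ to a group with a left-invariant metric defines a length function $\rho(g)=\operatorname{dist}(1,\phi(g))$. So Theorem 2.3 applies equally to uniform rigidity and $C^r$-rigidity of actions on compact manifolds.

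## 3. Growth of entropy under addition of a vector with random direction

From now on $n=d-1$. For a bounded compactly supported probability density $f$, let $H(f):=-\int f\log f$. We use the standard properties of this entropy and of the relative entropy $D(\cdot\|\cdot)$ (see [CoTh]).

The Hellinger distance $\mathsf h(f,g):=\|\sqrt f-\sqrt g\|_{L^2}$ satisfies $\mathsf h^2(f,g)\le D(f\|g)$, and its square is jointly convex. It does not increase under push-forwards or under convolution with a probability measure.

Given a Euclidean norm $\|\cdot\|$ on $\mathbb R^n$, let $J(f):=\int\|\nabla f\|^2/f$ be the Fisher information of a $C^1$ density. The functional $J$ is convex and translation invariant, so it does not increase under convolution. Let $\varphi$ be the probability density proportional to $(1-\|u\|^2)_+^2$. Then $c_n:=J(\varphi)$ is finite and does not depend on the norm. We need three inequalities:
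$$\mathsf h(f,f*m)\le\tfrac r2\sqrt{J(f)}\quad\text{for a probability measure $m$ on }\{\|u\|\le r\},\tag{3-1}$$
$$J(f*\varphi)\le c_n\sup_{\|u\|\le2}\mathsf h^2(f,f*\delta_u),\tag{3-2}$$
$$H(f*\varphi)-H(f)\le J(f).\tag{3-3}$$

The first follows from $\|\nabla\sqrt f\|_{L^2}^2=J(f)/4$ and convexity. For the second, write
$$\nabla(f*\varphi)(y)=\tfrac12\int\nabla\varphi(u)\big(f(y-u)-f(y+u)\big)\,du.$$
The Cauchy–Schwarz inequality gives
$$\|\nabla(f*\varphi)(y)\|^2\le(f*\varphi)(y)\int\frac{\|\nabla\varphi(u)\|^2}{\varphi(u)}\Big(\sqrt{f(y-u)}-\sqrt{f(y+u)}\Big)^2du.$$
Divide by $(f*\varphi)(y)$ and integrate in $y$.

For the third, note that the Hessian of $-\log\varphi$ is at least $4\,\mathrm{Id}$ on the unit ball. Hence $\varphi$ satisfies the logarithmic Sobolev inequality [BoLe]
$$\int g\log g\,\varphi-\Big(\int g\varphi\Big)\log\int g\varphi\le\frac18\int\frac{\|\nabla g\|^2}{g}\,\varphi.$$
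Apply it to $g(u)=f(y-u)$ and integrate in $y$.

The next lemma bounds the entropy from below by a square function. It is essential that the bound does not involve the number of scales.

**Lemma 3.1.** *Given $n$ and $\Theta\ge2$, there are $l\in\mathbb N$ and $C$ with the following property. Let $|\cdot|_t$, $t\ge0$, be Euclidean norms on $\mathbb R^n$ with $2|\cdot|_t\le|\cdot|_{t+1}\le\Theta|\cdot|_t$. Let $m_t$ be a probability measure on the closed unit ball $U_t$ of $|\cdot|_t$. Call $t$ good if every linear form of $|\cdot|_t$-norm 1 has standard deviation at least $1/(2\Theta)$ under $m_t$. Let $N$ be the number of indices that are not good. Then for every bounded compactly supported density $f$,*
$$H(f)\ge\log\operatorname{vol}U_0-C\Big(1+N+\sum_{t\ge0}\mathsf h^2(f*m_t,f*m_{t+l})\Big).$$

*Proof.* Fix $\epsilon\in(0,1)$ and an integer $k\ge2$ such that
$$3c_n\Theta^4\epsilon\le1/8,\qquad 3c_n\Theta^44^{-k}\le1/4.$$
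Large integers $G,\Lambda,l$ will be chosen in this order, depending only on $n$ and $\Theta$. Put $j:=G\Lambda^2$ and $\|\cdot\|_t:=|\cdot|_t/\Lambda$. Let $\varphi_t$ and $J_t$ correspond to $\|\cdot\|_t$. Then $4J_{t+1}\le J_t\le\Theta^2J_{t+1}$. Set
$$f_t:=f*\varphi_t*\varphi_{t+1}*\cdots,\qquad a_t:=J_t(f_t),\qquad b_t:=\mathsf h(f*m_t,f*m_{t+l}).$$

Clearly $a_t\le c_n$ and $H(f_0)\ge H(\varphi_0)\ge\log\operatorname{vol}U_0-C$. The densities $f_t$ are uniformly bounded, vanish off a fixed compact set and tend to $f$ in $L^1$. Hence $H(f_t)\to H(f)$. By (3-3), $H(f_t)-H(f_{t+1})\le\Theta^2a_{t+1}$. It therefore suffices to prove that
$$\sum_ta_t\le C\Big(1+N+\sum_tb_t^2\Big).\tag{3-4}$$

(A) Let $t\ge k$ be good, and put $\psi:=\varphi_{t-k}*\dots*\varphi_{t-1}$. We claim that, for suitable $G$ and $\Lambda$,
$$\varphi_{t-1}*m_t^{*j}\ge\psi*\alpha\quad\text{for a positive measure $\alpha$ of mass at least }1-\epsilon.\tag{3-5}$$

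Use coordinates that are orthonormal for $\|\cdot\|_t$. Then $\varphi_{t-1}$ and $\psi$ vanish off the ball of radius $r:=2\Theta^k$. The supremum and the Lipschitz constant of $\varphi_{t-1}$ are bounded in terms of $n$ and $\Theta$. The claim is invariant under translations of $m_t$, so we may center $m_t$ while proving it. Then $m_t^{*j}$ is the law of a sum of $j$ independent centered vectors of length at most $2/\Lambda$. Its covariance has eigenvalues in $[G/(4\Theta^2),G]$.

Let $\gamma$ be the centered Gaussian density with this covariance. Let $O$ be the ball of radius $(3nG/\epsilon)^{1/2}$ and $O'$ its $r$-neighborhood. By Chebyshev's inequality, $\int_O\gamma\ge1-\epsilon/3$. On the $r$-neighborhood of $O'$ we have $\|\nabla\log\gamma\|\le CG^{-1/2}$. We can thus fix $G$ so large that
$$\varphi_{t-1}*\gamma\ge(1-\epsilon/3)\,\psi*\gamma\quad\text{on }O'.$$

Now $\psi*\gamma$ is bounded below on $O'$ by a positive constant independent of $\Lambda$. As $\Lambda\to\infty$, the bounded Lipschitz distance between $m_t^{*j}$ and $\gamma$ tends to $0$, uniformly in $m_t$, by the central limit theorem. So for large $\Lambda$,
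$$\varphi_{t-1}*m_t^{*j}\ge(1-2\epsilon/3)\,\psi*\gamma\quad\text{on }O'.$$
This gives (3-5) with $\alpha:=(1-2\epsilon/3)1_O\gamma$.

(B) Let $t\ge k$ be good, and put $g:=f_{t-1}*m_t^{*j}=f_t*\varphi_{t-1}*m_t^{*j}$. Since $f_t*\psi=f_{t-k}$, the convexity of $J_t$ and (3-5) give
$$J_t(g)\le J_t(f_{t-k})+\epsilon J_t(f_t)\le4^{-k}a_{t-k}+\epsilon a_t.$$
Replace the factors $m_t$ in $g$ by $m_{t+l}$, one at a time, and then use (3-1). This gives
$$\mathsf h(f_{t-1},g)\le jb_t+j2^{-l}\sqrt{a_t}.$$
If $\|u\|_{t-2}\le2$, then $\|u\|_t\le2\Theta^2$. By the triangle inequality and (3-1),
$$\mathsf h(f_{t-1},f_{t-1}*\delta_u)\le2\mathsf h(f_{t-1},g)+\Theta^2\sqrt{J_t(g)}.$$
Since $f_{t-2}=f_{t-1}*\varphi_{t-2}$, we deduce from (3-2) that
$$a_{t-2}\le3c_n\big(4j^2b_t^2+4j^24^{-l}a_t+\Theta^4(4^{-k}a_{t-k}+\epsilon a_t)\big).$$
Choose $l$ with $12c_nj^24^{-l}\le1/8$. Then
$$a_{t-2}\le\tfrac14a_t+\tfrac14a_{t-k}+Cb_t^2.$$

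If $t$ is not good, we use $a_{t-2}\le c_n$ instead. Summing over $k\le t\le t_1$, we obtain
$$\sum_{t\le t_1}a_t-kc_n\le\tfrac12\sum_{t\le t_1}a_t+c_nN+C\sum_tb_t^2.$$
Letting $t_1\to\infty$ proves (3-4). $\square$

For $z\in\mathbb R^n$, let $\pi_z:\mathbb R\times\mathbb R^n\to\mathbb R^n$ be the projection along the line $\mathbb R(1,z)$, given by $\pi_z(s,y):=y-sz$.

**Proposition 3.2.** *Let $x$ be as in Definition 1.2. There are $\tau\in(0,1/2)$ and $\kappa\ge2$ with the following property. Let $E\subset\Omega$ have probability $p>0$, let $R>0$, and let $r:E\to[(1-\tau)R,R]$ be measurable. Put $Y:=r(\omega)(1,x(\omega))$, where $\omega$ has the law $\mathbb P(\cdot\mid E)$. Let $X$ be a random vector in $\mathbb R^d$, independent of $\omega$, with a bounded compactly supported density. Then for some $z\in x(E)$,*
$$H(\pi_zX)\ge n\log R-\kappa\big(1+\log(1/p)+H(X+Y)-H(X)\big).$$

*Proof.* By scaling we may assume that $R=1$. Choose $\tau$ and $l'\in\mathbb N$ with
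$$\tau+\sqrt\tau+2^{-l'}\le1/(2\Theta).$$
Let $l$ be given by Lemma 3.1. Write $\mathbb Q:=\mathbb P(\cdot\mid E)$, and let $I_t=I_t(\omega)$ be the atom of $\mathcal P_t$ containing $\omega$. Expectations are taken with respect to $\mathbb Q$.

Let $F_t$ be the conditional density of $X+Y$ given $I_t$. The numbers $e_t:=H(X+Y\mid I_t)$ do not increase, start at $H(X+Y)$ and are at least $H(X)$. Moreover, $\mathbb E\,D(F_{t+l}\|F_t)=e_t-e_{t+l}$. Therefore
$$\mathbb E\sum_t\mathsf h^2(F_t,F_{t+l})\le l\big(H(X+Y)-H(X)\big).\tag{3-6}$$

Call $I\in\mathcal P_t$ *biased* if the relative entropy of $\mathbb Q(\cdot\mid I)$ with respect to $\mathbb P(\cdot\mid I)$ on the partition $\mathcal P_{t+l'}$ exceeds $\tau^2$. The relative entropy of $\mathbb Q$ with respect to $\mathbb P$ on $\mathcal P_t$ is nondecreasing in $t$ and at most $\log(1/p)$. By the chain rule,
$$\mathbb E\,\#\{t:I_t\text{ is biased}\}\le l'\tau^{-2}\log(1/p).\tag{3-7}$$

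Fix $\omega\in E$ at which the sum of the two random quantities in (3-6) and (3-7) does not exceed its expectation. Put $z:=x(\omega)$ and $|\cdot|_t:=|\cdot|_{I_t}$. Let $f$ be the density of $\pi_zX$. Let $m_t$ be the law of
$$\pi_zY(\omega')=r(\omega')(x(\omega')-z),$$
where $\omega'$ has the law $\mathbb Q(\cdot\mid I_t)$. By (U1), $m_t$ is carried by $U_t$. Since $f*m_t$ is the image of $F_t$ under $\pi_z$,
$$\mathsf h(f*m_t,f*m_{t+l})\le\mathsf h(F_t,F_{t+l}).$$

Suppose that $I_t$ is not biased. By Pinsker's inequality, we can couple $\omega'$ with a point $\omega''$ of law $\mathbb P(\cdot\mid I_t)$ so that they lie in the same atom of $\mathcal P_{t+l'}$ with probability at least $1-\tau$. For a linear form $\xi$ of $|\cdot|_t$-norm 1, the random variables
$$r(\omega')\,\xi(x(\omega')-z)\quad\text{and}\quad\xi(x(\omega'')-z)$$
then differ by at most $\tau+\sqrt\tau+2^{-l'}$ in $L^2$. By (U3), $t$ is good. The assertion now follows from Lemma 3.1, (3-6) and (3-7). $\square$

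**Remark 3.3.** Let $R\ge1$ and $0<\delta<1/2$, and let $X$ be uniform on $(\mathbb Z^d\cap Q_R)+Q_\delta$. Let $E$ be the event that $\operatorname{dist}(rx,\mathbb Z^n)<\delta$ for some integer $r\in[(1-\tau)R,R]$. Comparing volumes of supports, we get $H(X+Y)-H(X)\le C$ and $H(\pi_zX)\le\log(CR^{n+1}\delta^n)$. Proposition 3.2 thus yields
$$\mathbb P(E)\le C(R\delta^n)^{1/\kappa}.$$
By the Borel–Cantelli lemma, for each $\epsilon>0$ the inequality $\operatorname{dist}(rx,\mathbb Z^n)<r^{-1/n-\epsilon}$ almost surely has only finitely many solutions $r\in\mathbb N$. For nondegenerate manifolds this is the extremality theorem of [KlMa]. For friendly measures it was proved in [KLW].

## 4. The zero–full law for uniformly nonplanar measures

By Proposition 3.2, adding $Y$ removes a fixed fraction of the missing entropy, up to an error of order $1+\log(1/p)$. This cannot simply be repeated, because long sums of almost periods are not almost periods. We therefore alternate additions with a conditioning step that makes the length small again. This is where (1-1) is used.

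**Proposition 4.1.** *Let $x$ be as in Definition 1.2. There is $a\ge1$, depending only on the data of that definition, with the following property. Let $\rho$ be a spectral length function satisfying (2-3), and let $0<\beta\le\beta_0/3$. Then there are $\varepsilon,c>0$ and a power $L$ of $2$ such that, whenever $R\ge1$ and*
$$p(R):=\mathbb P\{r(1,x)\in B_\varepsilon\text{ for some }r\in[R/2,R]\}>0,$$
*the number $LR$ is $cp(R)^a$-rich for $B_\beta$.*

*Proof.* Take $\tau,\kappa$ from Proposition 3.2, and choose $m$ with $258(1-1/\kappa)^m\le1/2$. Put
$$s:=\frac\beta{10d},\qquad\eta:=\frac s{4(m+1)},\qquad\varepsilon:=\frac{\eta\beta}{10}.$$
Fix a power $L$ of $2$ with $\eta L\ge\sup|(1,x)|$. Let $U$ be a random vector uniformly distributed on a fixed cube $Q_{r_0}\subset B_\varepsilon\cap Q_1$. The constants $c,C$ below do not depend on $R$. Write $p:=p(R)$.

Cover $[R/2,R]$ by $\lceil1/\tau\rceil$ intervals of the form $[(1-\tau)R',R']$ with $R'\in[R/2,R]$. For one of them there are an event $E$ with $\mathbb P(E)\ge cp$ and a vector $Y$ as in Proposition 3.2 with values in $B_\varepsilon$. The function $r$ can be chosen measurably because $B_\varepsilon$ is open. Note that $|Y|\le\eta LR$ and $|U|\le\eta LR$.

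For a character $\chi$ and a random vector $X$, put
$$[X]_\chi:=\big(\mathbb E|1-\chi(X)|^2\big)^{1/2}.$$
This quantity is subadditive in $X$. Let
$$\Xi:=\{\chi:[Y]_\chi\le\eta\text{ and }[U]_\chi\le\eta\}.$$
By (1-1) and Markov's inequality,
$$\sigma(\Xi^c)\le2\varepsilon^2/\eta^2=\beta^2/50.\tag{4-1}$$
The characters $\chi_k(g):=e^{ig_k/(LR)}$, $1\le k\le d$, belong to $\Xi$.

Let $W:=B_\beta\cap Q_{LR}$, $W^+:=B_{3\beta}\cap Q_{3LR}$ and $S:=\log(C_0(3LR)^n)$. By (2-3), the *deficiency*
$$\operatorname{def}X:=S-H(X)$$
is nonnegative for every $X$ with values in $W^+$. Call $X$ *admissible* if it has a bounded density, takes values in $W$, and satisfies $[X]_\chi\le s$ for all $\chi\in\Xi$. The vector $U$ is admissible. From any admissible $X$ we will construct an admissible $X^*$ with
$$\operatorname{def}X^*\le\tfrac12\operatorname{def}X+2\kappa\log(1/p)+C.\tag{4-2}$$

(A) *Conditioning.* Let $X^{(0)},\dots,X^{(128)}$ be independent copies of $X$, and put
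$$Z:=(X^{(0)}-X^{(k)})_{k=1}^{128}.$$
The pair $(X^{(0)},Z)$ is a volume preserving linear image of these 129 copies. Each component of $Z$ takes values in $W^+$. Hence
$$H(X^{(0)}\mid Z)=129H(X)-H(Z)\ge S-129\operatorname{def}X.\tag{4-3}$$

Let $\widetilde X$ have the same conditional law given $Z$ as $X^{(0)}$, and be conditionally independent of $X^{(0)}$. Put $X':=X^{(0)}-\widetilde X$. This vector takes values in $2W$.

Fix $\chi\in\Xi$ and let $w:=\mathbb E\,\overline{\chi(X)}$, so that $|w|\ge1/2$. The random variable
$$\zeta:=\frac1{128w}\sum_{k=1}^{128}\chi(X^{(0)}-X^{(k)})$$
is a function of $Z$, and
$$\mathbb E|\chi(X^{(0)})-\zeta|^2=\frac{\operatorname{Var}\chi(X)}{128|w|^2}\le\frac{s^2}{32}.$$
Consequently,
$$[X']_\chi^2=2\,\mathbb E\operatorname{Var}(\chi(X^{(0)})\mid Z)\le s^2/16.\tag{4-4}$$

(B) *Addition.* For $0\le k\le m$, put
$$X_k:=X'+U+Y_1+\dots+Y_k,$$
where the $Y_k$ are copies of $Y$, and $U,Y_1,\dots,Y_m$ are independent of each other and of everything in (A). Each $X_k$ has a bounded density and takes values in $W^+$. By (4-4), $[X_m]_\chi\le s/2$ for all $\chi\in\Xi$.

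Conditioning on $Z,\widetilde X,U$ shows that $H(X_0)\ge H(X^{(0)}\mid Z)$. So (4-3) gives $\operatorname{def}X_0\le129\operatorname{def}X$.

The difference $H(X_k)-H(\pi_zX_k)$ is the conditional entropy of the first coordinate of $X_k$ given $\pi_zX_k$. Conditioning further on $X_k-U$, we see that it is at least $H(U)-H(\pi_zU)$. This is at least $-C$, uniformly in $z\in x(\Omega)$. Proposition 3.2 therefore yields, for $k<m$,
$$\operatorname{def}X_k\le\kappa\log(1/p)+C+\kappa(\operatorname{def}X_k-\operatorname{def}X_{k+1}).$$
Solving this recursion, we obtain
$$\begin{aligned}\operatorname{def}X_m&\le(1-1/\kappa)^m\operatorname{def}X_0+\kappa\log(1/p)+C\\&\le\tfrac14\operatorname{def}X+\kappa\log(1/p)+C.\end{aligned}\tag{4-5}$$

(C) *Truncation.* By (4-1),
$$\mathbb E\rho(X_m)^2\le s^2/4+4\beta^2/50\le\beta^2/10.$$
So $X_m\notin B_\beta$ with probability at most $1/10$. If $g\in Q_{3LR}\setminus Q_{LR}$, then $|1-\chi_k(g)|\ge1/2$ for some $k$. So $X_m\notin Q_{LR}$ with probability at most $ds^2\le1/100$. Thus the event $X_m\in W$ has probability $q\ge1/2$.

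Let $X^*$ be $X_m$ conditioned on this event. Then $[X^*]_\chi\le\sqrt2[X_m]_\chi\le s$ for $\chi\in\Xi$, so $X^*$ is admissible. Furthermore,
$$H(X_m)\le qH(X^*)+(1-q)S+\log2.$$
Hence $\operatorname{def}X^*\le2\operatorname{def}X_m+2\log2$. Together with (4-5), this proves (4-2).

(D) *Conclusion.* Iterating (4-2), starting from $U$, we find an admissible $X$ with $\operatorname{def}X\le4\kappa\log(1/p)+C$. Since $H(X)\le\log\operatorname{vol}W$,
$$\operatorname{vol}W\ge cp^{4\kappa}(LR)^n.$$
Finally, $W$ contains all the vectors $r(1,x)$ occurring in the definition of $p(R)$. If $W$ lies within $\delta LR$ of a linear hyperplane, then $(1,x)$ lies within $2\delta L$ of it with probability at least $p$. By Lemma 1.4, this forces $\delta\ge cp^{1/\alpha}$. We may thus take $a:=\max(4\kappa,1/\alpha)$, which does not depend on $\rho$ or $\beta$. $\square$

We can now prove the main result.

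**Theorem 4.2.** *Let $T$ be a measure preserving action of $\mathbb Z^d$ or $\mathbb R^d$ on a standard $\sigma$-finite measure space. Then either $\mathcal Ri(T)=P(\mathbb R^d)$, or $\nu(\mathcal Ri(T))=0$ for every uniformly nonplanar measure $\nu$ on $P(\mathbb R^d)$.*

*Proof.* We may assume that $T$ is an $\mathbb R^d$-action. Let $\rho$ be its spectral length function, and suppose that some line is not rigid. By Theorem 2.3, the bound (2-3) holds with $n=d-1$.

Let $\nu$ be the law of $\mathbb R(1,x)$, and take $a$ from Proposition 4.1. Choose an integer $\ell\ge2a$ and put $\beta:=5^{-\ell}\beta_0$. Then Lemma 2.2 applies to $B_\beta$. By Proposition 4.1 and (2-2),
$$\sum_jp(2^j)<\infty.$$
By the Borel–Cantelli lemma and the symmetry of $B_\varepsilon$, the set $B_\varepsilon\cap\mathbb R(1,x)$ is almost surely bounded. $\square$

**Corollary 4.3.** *Let $M\subset P(\mathbb R^d)$ be a connected real-analytic submanifold, and let $V$ be the smallest linear subspace with $M\subset P(V)$. If $\mathcal Ri(T)\cap M$ has positive volume in $M$, then $P(V)\subset\mathcal Ri(T)$.*

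*Proof.* We may assume that $T$ is an $\mathbb R^d$-action and that $\dim V\ge2$. In an affine chart of $P(V)$, each local analytic parametrization of $M$ is nondegenerate at every point. Otherwise an open piece of $M$, and hence all of $M$, would lie in a hyperplane of $P(V)$. By Example 1.3(i), $M$ is covered by countably many pieces on which the volume is equivalent to a uniformly nonplanar measure on $P(V)$. Apply Theorem 4.2 to the restriction of $T$ to $V$. $\square$

For an action of a simply connected nilpotent Lie group with Lie algebra $\mathfrak g$, a direction $\mathbb Rv\in P(\mathfrak g)$ is rigid if the flow $(T_{\exp tv})_{t\in\mathbb R}$ is rigid [Da].

**Corollary 4.4.** *Theorem 4.2 holds for measure preserving actions of simply connected nilpotent Lie groups, with $P(\mathfrak g)$ in place of $P(\mathbb R^d)$.*

*Proof.* Let $\mathfrak k$ be the Lie algebra of the kernel of $T$. If $[\mathfrak g,\mathfrak g]\subset\mathfrak k$, then $v\mapsto T_{\exp v}$ is an action of the vector group $\mathfrak g$, and Theorem 4.2 applies.

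Otherwise $\mathfrak z:=\{v:[v,\mathfrak g]\subset\mathfrak k\}$ is a proper subspace. Let $v\notin\mathfrak z$. Since $\operatorname{ad}v$ is nilpotent, there is $w$ such that $z:=[v,w]\notin\mathfrak k$ and $[v,z]\in\mathfrak k$. Then
$$T_{\exp tv}\,T_{\exp(sw/t)}\,T_{\exp tv}^{-1}=T_{\exp(sw/t+sz)}.$$
If $\mathbb Rv$ were rigid, passing to the limit along a rigidity sequence would give $T_{\exp sz}=\mathrm{Id}$ for all $s$. This contradicts $z\notin\mathfrak k$. So $\mathcal Ri(T)\subset P(\mathfrak z)$, which is null by Lemma 1.4. $\square$

## 5. Rigidity sets of rank-one actions

We use the $(C,F)$-construction in the form given in [Da, Section 3]. Let $F_0=\{0\}$. At step $k$ we choose an integer $q_k>\operatorname{diam}F_{k-1}$, a finite set $C_k\subset q_k\mathbb Z^d$ with $0\in C_k$ and $\#C_k>1$, and a sufficiently large centered cube $F_k\supset F_{k-1}+C_k$. These data define a free ergodic infinite measure preserving rank-one $\mathbb Z^d$-action $T$. Put
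$$\Delta_k:=\sum_{i\le k}(C_i-C_i)\subset F_k-F_k.$$
We need two facts.

(a) If $\#(C_k\cap(C_k-\gamma_k))/\#C_k\to1$ along a subsequence, then $T_{\gamma_k}\to\mathrm{Id}$ along it. Indeed, $T_{\gamma_k}$ maps at least this proportion of each $(k-1)$-cylinder into the same cylinder.

(b) If $T_{\gamma_i}\to\mathrm{Id}$, then $\gamma_i\in\bigcup_k\Delta_k$ for all large $i$. Indeed, this union is the set of return times of the initial cylinder [Da, Lemma 3.1].

**Theorem 5.1.** *For a semialgebraic set $\mathcal S\subset P(\mathbb R^d)$ the following are equivalent.*

(i) *$\mathcal S=\mathcal Ri(T)$ for a measure preserving action $T$ of $\mathbb Z^d$ or $\mathbb R^d$.*

(ii) *$\mathcal S$ is a finite union of projective subspaces.*

(iii) *$\mathcal S=\mathcal Ri(T)$ for a free infinite measure preserving rank-one action $T$ of $\mathbb Z^d$.*

*Proof.* A semialgebraic set is a finite union of connected analytic submanifolds [BCR]. Hence (i)$\Rightarrow$(ii) follows from Corollary 4.3. The implication (iii)$\Rightarrow$(i) is trivial.

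We prove (ii)$\Rightarrow$(iii). The empty set is realized in [Da, Theorem 4.2]. Otherwise let $(V_k)$ be a periodic sequence of nonzero subspaces with $\mathcal S=\bigcup_kP(V_k)$. Choose $q_k>k(\operatorname{diam}F_{k-1}+4)$. By Dirichlet's theorem, there is $N_k$ such that every line passes within $1/k$ of a nonzero point of $q_k\mathbb Z^d\cap Q_{N_k}$. Let
$$A_i:=\{\gamma\in q_k\mathbb Z^d:\operatorname{dist}(\gamma,V_k)\le i/k,\ |\gamma|\le iN_k\}.$$

A symmetric convex body is covered by $9^d$ translates of its dilate by $1/4$. Taking differences within each translate, we get $\#A_{2k}\le9^d\#A_k$. Hence $\#A_{i+1}\le9^{d/k}\#A_i$ for some $i$ with $k\le i<2k$. Put $C_k:=A_i$.

For $\gamma\in A_1$, both $C_k$ and $C_k-\gamma$ lie in $A_{i+1}$. Therefore
$$\#(C_k\cap(C_k-\gamma))\ge(2-9^{d/k})\#C_k.$$
Every line in $V_k$ passes within $1/k$ of a nonzero point of $A_1$. By (a), $\mathcal S\subset\mathcal Ri(T)$.

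Conversely, each element of $\Delta_k\setminus\Delta_{k-1}$ has norm at least $q_k-\operatorname{diam}F_{k-1}$ and lies within $\operatorname{diam}F_{k-1}+4$ of $V_k$. As $k\to\infty$, the directions of such elements accumulate only on $\mathcal S$. By (b), $\mathcal Ri(T)\subset\mathcal S$. $\square$

**Theorem 5.2.** *Let $\phi$ be a Hausdorff gauge with $\phi(r)/r^{d-1}\to\infty$ as $r\to0$. There is a rank-one $\mathbb Z^d$-action $T$ such that $\mathcal Ri(T)\ne P(\mathbb R^d)$ and $\mathcal H^\phi(\mathcal Ri(T))>0$. In particular, a proper rigidity set can have Hausdorff dimension $d-1$.*

*Proof.* At step $k$, choose
$$q_k>2\operatorname{diam}F_{k-1}+2+2^kk\,\#\Delta_{k-1},$$
and put $D_k:=\prod_{i\le k}iq_i$. Let $N_0:=1$. Take for $N_k$ a multiple of $2\,k!\,q_kN_{k-1}$ so large that
$$\phi(r)\ge(3D_kr)^n\quad\text{for all }r\le r_k:=q_k/N_k.$$
Set
$$C_k:=\{0,N_k,\dots,kN_k\}\times\{0,q_k,2q_k,\dots,kN_k\}^n.$$

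We build a Cantor set $Z\subset[0,1]$. At step $k$, divide each surviving interval into cells of length $r_k$, and keep in each cell its initial segment of length $1/(kN_k)$. If $z\in Z^n$, then $N_k(1,z)$ is within $1/k$ of a point $\gamma_k\in\{N_k\}\times\{0,q_k,\dots,N_k\}^n$. By (a), the line $\mathbb R(1,z)$ is rigid.

The natural probability measure on $Z$ gives mass at most $3D_kr$ to each interval of length $r\in[r_{k+1},r_k]$. So its $n$-th power gives mass at most $\phi(r)$ to each set of small diameter $r$. By the mass distribution principle, $\mathcal H^\phi(\mathcal Ri(T))>0$.

It remains to find a non-rigid direction. Let $z\in[0,1]^n$, and suppose that $\mathbb R(1,z)$ passes within distance 1 of a point $(g_0,g')\in\Delta_k\setminus\Delta_{k-1}$. Then $|g_0z-g'|\le2$. Write
$$(g_0,g')=(iN_k,q_ky)+e,\qquad |i|\le k,\quad y\in\mathbb Z^n,\quad(i,y)\ne0,\quad e\in\Delta_{k-1}.$$
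The case $i=0$ is excluded by the choice of $q_k$. Hence $|g_0|\ge q_k$. For fixed $i$ and $e$, the number $g_0z_1$ lies within distance 2 of a fixed coset of $q_k\mathbb Z$. This happens on a set of $z$ of Lebesgue measure at most $C/q_k$.

Summing over $i$ and $e$, we get measure at most $C2^{-k}$. By the Borel–Cantelli lemma and (b), the line $\mathbb R(1,z)$ is not rigid for almost every $z\in[0,1]^n$. For the last assertion, take $\phi(r)=r^{d-1}\log(1/r)$. $\square$

## 6. Open problems and concluding remarks

1. The proof of Theorem 4.2 uses only (1-1), so it is also a statement about measures. Recall that a probability measure on $\mathbb R$ is *Dirichlet* if its Fourier transform tends to 1 along a sequence going to infinity. If the projections of a probability measure on $\mathbb R^d$ are Dirichlet for a set of directions that is not null for some uniformly nonplanar measure, then all its one-dimensional projections are Dirichlet.

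2. We have not described all rigidity sets. Theorems 4.2 and 5.2 show that Hausdorff measures alone cannot give such a description. Beyond the semialgebraic case, we also leave open Danilenko's question whether every rigidity set is realized by a rank-one action.

3. Corollary 4.4 does not cover lattices in non-Abelian nilpotent groups, because inducing does not preserve rigidity there [Da, Remark 2.2]. Is the rigidity set of every $H_3(\mathbb Z)$-action either null or conull?

4. Does Theorem 4.2 hold for arbitrary length functions, as Theorem 2.3 does? Does it hold for all friendly measures?

5. The argument relies on the inclusion $B_\beta+B_\beta\subset B_{2\beta}$. Return times of a set of finite measure have no such property, and we make no claim about recurrence sets.
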